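\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An elementary proof of the edge asymptotics for the Hankel
determinant of a Gaussian weight with a jump}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bogatskiy, Claeys and Its expressed the large $n$ behavior of the Hankel
determinant of a Gaussian weight with a jump near the spectral edge through
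the Ablowitz--Segur solutions of Painlev\'e II. We give a short proof of their
theorem, for all complex parameters in its statement and with the same
uniformity. The orthonormal function evaluated at the jump solves an exact
differential equation, and the Cauchy--Schwarz inequality keeps it close to the
Hermite function. The theorem then follows by compactness. We use no
Riemann--Hilbert problem, no Fredholm determinant, and not the Tracy--Widom
formula. The absence of real poles of the Painlev\'e transcendent is obtained
along the way, and Gronwall's inequality adds the asymptotics of the recurrence
coefficients and of the polynomials.
\end{abstract}

\section{Introduction}

The object of this paper is the Hankel determinant
\begin{equation}\label{det}
H_n(\lambda_0,\beta)=\det\left(\int_{\mathbb R}x^{j+k}w(x)\dd x\right)_{j,k=0}^{n-1},
\qquad
w(x)=e^{-x^2}\times\begin{cases}e^{\pi i\beta},&x<\lambda_0,\\
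e^{-\pi i\beta},&x\geq\lambda_0,\end{cases}
\end{equation}
where $\lambda_0\in\mathbb R$ and $|\Re\beta|<1/2$. Along with it we study the
monic orthogonal polynomials $p_n$, their norms $h_n$, and their recurrence
coefficients $Q_n$, $R_n$:
\begin{equation}\label{recur}
\int_{\mathbb R}p_np_m\,w\dd x=h_n\delta_{nm},\qquad
xp_n=p_{n+1}+Q_np_n+R_np_{n-1}.
\end{equation}
Recall that $H_n=\prod_{k<n}h_k$ and $R_n=h_n/h_{n-1}$, and that without the jump
one has $H_n(\lambda_0,0)=(2\pi)^{n/2}2^{-n^2/2}\prod_{k=1}^{n-1}k!$.

A jump in the interior of $[-\sqrt{2n},\sqrt{2n}]$ was treated by Its and
Krasovsky \cite{IK}. We place it at the edge,
\begin{equation}\label{scaling}
\lambda_0=\sqrt{2n}\left(1+\frac t2n^{-2/3}\right),\qquad t\in\mathbb R,
\end{equation}
as did Xu and Zhao \cite{XZ} and Bogatskiy, Claeys and Its \cite{BCI}. The
limits then involve the Ablowitz--Segur solution \cite{AS} of Painlev\'e II,
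that is, the unique solution $u(t;\kappa)$ of
\begin{equation}\label{P2}
u_{tt}=tu+2u^3,\qquad u(t;\kappa)\sim\kappa\Ai(t)\quad\text{as }t\to+\infty.
\end{equation}
The parameters are linked by
\begin{equation}\label{kappa}
\kappa^2=1-e^{-2\pi i\beta},
\end{equation}
so that $|\Re\beta|<1/2$ corresponds to $\kappa^2\notin[1,+\infty)$. The
following two statements are Theorems 1 and 2 of \cite{BCI}. The second is the
main result, and the first is needed for it to make sense.

\begin{thm}\label{thm poles}
For $\kappa\in\mathbb C\setminus((-\infty,-1]\cup[1,+\infty))$, the function
$u(\cdot\,;\kappa)$ has no real poles.
\end{thm}

\begin{thm}\label{thm hankel}
With $\lambda_0$ and $\kappa$ as in \eqref{scaling} and \eqref{kappa},
\begin{equation}\label{hankelas}
H_n(\lambda_0,\beta)=e^{i\pi\beta n}H_n(\lambda_0,0)
\exp\left(-\int_t^\infty(\xi-t)u(\xi;\kappa)^2\dd\xi\right)(1+o(1))
\end{equation}
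as $n\to\infty$. For every $M>0$, the error is uniform for $t\geq-M$ and for
$\beta$ in compact subsets of the strip $|\Re\beta|<1/2$.
\end{thm}

Two proofs of Theorem \ref{thm hankel} are given in \cite{BCI}. One is a
nonlinear steepest descent analysis with a Painlev\'e XXXIV parametrix; see
\cite{WX} for an extension to two jumps. The other takes only a page, because it
quotes its two substantial steps: the convergence of the Fredholm determinant of
the Hermite kernel to that of the Airy kernel (see \cite{DG,JM}), and the
Tracy--Widom formula \cite{TW}, which evaluates the latter in terms of $u$.
Theorem \ref{thm poles} is deduced in \cite{BCI} from a vanishing lemma of
\cite{XZ}.

Our purpose is to prove both theorems without any of these ingredients. The only
asymptotic result that we quote, apart from Stirling's formula and the behavior
of the Airy functions, is the classical Plancherel--Rotach formula \eqref{PR}
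for the Hermite polynomials. The argument has three steps.
\begin{enumerate}
\item Integration by parts shows that the orthonormal function of degree $n$,
evaluated at the jump, satisfies a second order equation in $\lambda_0$, and that
$\log H_n$ is an explicit integral of it. In edge variables the equation is
Painlev\'e II plus a term of order $n^{-2/3}$.
\item The values of $w$ lie in a sector of opening less than $\pi$. Together
with the Cauchy--Schwarz inequality, this bounds the difference between our
function and the Hermite function.
\item By this bound the rescaled functions have limit points on the whole real
line. By the same bound, every limit point obeys the boundary condition in
\eqref{P2}.
\end{enumerate}

The same function also governs the remaining quantities in \eqref{recur}. One
more estimate therefore gives Theorems 5 and 8 of \cite{BCI}, the first of which
goes back in part to \cite{XZ}. We write $u=u(t;\kappa)$ and
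$v=v(t)=\int_t^\infty u(\xi;\kappa)^2\dd\xi$.

\begin{thm}\label{thm rec}
In the setting of Theorem \ref{thm hankel}, and with the same uniformity,
\begin{gather}
R_n=\frac n2-\frac12u^2n^{1/3}+\bigO(1),\qquad
Q_n=-\frac1{\sqrt2}u^2n^{-1/6}+\bigO(n^{-1/2}),\label{RQas}\\
h_n=\pi\sqrt{2n}\left(\frac n{2e}\right)^ne^{i\pi\beta}
\left(1-vn^{-1/3}+\frac{v^2-u^2}2n^{-2/3}+\bigO(n^{-1})\right).\label{has}
\end{gather}
\end{thm}

\begin{thm}\label{thm pn}
In the same setting, uniformly for bounded $t$,
\begin{equation}\label{pas}
p_n(\lambda_0)=\sqrt{2\pi}\left(\frac{ne}2\right)^{n/2}n^{1/6}e^{tn^{1/3}}
\left(\frac{u(t;\kappa)}\kappa+\bigO(n^{-1/3})\right),
\end{equation}
where $u/\kappa$ stands for $\Ai$ if $\kappa=0$.
\end{thm}

\begin{rem}
The term $vn^{-1/3}$ in \eqref{has} is printed with a plus sign in
\cite[Theorem 5]{BCI}. The sign has to be negative: for $0<\kappa<1$ we have
$v>0$, while $0<e^{-i\pi\beta}w\leq e^{-x^2}$, so that $e^{-i\pi\beta}h_n$ cannot
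exceed the Hermite norm. The error in \eqref{pas} is written multiplicatively in
\cite{BCI}, which is equivalent away from the zeros of $u$. The statements of
\cite{BCI} about the limit $t\to-\infty$ are not considered here.
\end{rem}

\begin{rem}
The algebraic first step is known, although we derive everything we need from
it. Painlev\'e IV was found in this problem by Tracy and Widom \cite{TW2} and,
through orthogonal polynomials, by Chen and Pruessner \cite{CP}; see also
\cite{FW,MC}. Its quintic form \eqref{P4} is the nonlinear oscillator of Bassom,
Clarkson, Hicks and McLeod \cite{BCHM}. Closest to our approach are the papers of
Nadal and Majumdar \cite{NM}, for $\kappa=1$, and of Min and Chen \cite{MC}. Both
reach the limiting equation by inserting an assumed large $n$ expansion into
finite $n$ identities. What we add is Proposition \ref{prop bound}, which shows
that the limit exists and determines which solution it is. The positivity behind
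it is a finite-dimensional form of the fact that the Airy operator has its
spectrum in $[0,1]$, which was applied to the poles of $u$ by Bertola
\cite{Bertola}. We exploit it by the usual coercivity estimate for Galerkin
approximations.
\end{rem}

Section \ref{sec id} contains the identities for finite $n$. Theorems
\ref{thm poles} and \ref{thm hankel} are proved in Section \ref{sec main}, and
Theorems \ref{thm rec} and \ref{thm pn} in Section \ref{sec rec}.

\section{Differential identities}\label{sec id}

\subsection{Existence of the orthogonal polynomials}

Put $s=\lambda_0$ and $\gamma=\kappa^2\in\Omega:=\mathbb C\setminus[1,+\infty)$,
and let $\chi$ be the indicator function of $[s,+\infty)$. Then
$w=e^{i\pi\beta}e^{-x^2}(1-\gamma\chi)$. We remove the constant factor by setting
\[
\langle f\rangle=\int_{\mathbb R}f(x)e^{-x^2}(1-\gamma\chi(x))\dd x,\qquad
\nu_n=e^{-i\pi\beta}h_n,\qquad
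D_n(s)=\frac{e^{-i\pi\beta n}H_n(s,\beta)}{H_n(s,0)}.
\]
For every nonzero $f\in L^2(\mathbb R)$,
\begin{equation}\label{sector}
\int_{\mathbb R}|f|^2(1-\gamma\chi)\dd x=(1-\gamma\mu)\|f\|^2
\quad\text{for some }\mu\in[0,1],
\end{equation}
and $1-\gamma\mu\notin(-\infty,0]$ because $\gamma\in\Omega$. In particular
$\langle p\bar p\rangle\neq0$ for each polynomial $p\neq0$. Hence the Hankel
matrices are nonsingular, and $p_n$ exists for all $n$, with coefficients smooth
in $s$ and analytic in $\gamma\in\Omega$. Since $\bar p_n-p_n$ has degree less
than $n$, we have $\nu_n=\langle p_n\bar p_n\rangle\notin(-\infty,0]$. Using the
principal square root, we may therefore define
\begin{equation}\label{def psi}
\psi(s)=\frac{p_n(s)e^{-s^2/2}}{\sqrt{\nu_n}},\qquad
\sigma(s)=s+\frac\gamma2\psi(s)^2.
\end{equation}
Here $s$ is both the argument of $p_n$ and the position of the jump. For
$\gamma=0$, $\psi$ is the orthonormal Hermite function $\phi_n$, and $\nu_n$
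equals $\nu_n^0=\sqrt\pi\,2^{-n}n!$.

\subsection{The Painlev\'e IV equation}

In this subsection, a prime is the total derivative with respect to $s$.

\begin{prop}\label{prop id}
For $n\geq1$, $\gamma\in\Omega$ and $s\in\mathbb R$,
\begin{gather}
\nu_n'/\nu_n=-2Q_n=\gamma\psi^2,\qquad
4R_n=2n-\gamma\psi(\psi'+\sigma\psi),\label{QR}\\
\psi''=\left[\left(s+\tfrac12\gamma\psi^2\right)
\left(s+\tfrac32\gamma\psi^2\right)-2n-1\right]\psi,\label{P4}\\
\log D_n(s)=\gamma\int_s^\infty\left(\tfrac12-(x-s)\sigma(x)\right)\psi(x)^2\dd x.
\label{logD}
\end{gather}
\end{prop}

\begin{proof}
Let $f$ be a polynomial in $x$ with coefficients smooth in $s$, and let
$\mathcal D=\partial_x+\partial_s$. Integration by parts and differentiation of
the integral give, respectively,
\begin{equation}\label{basic}
\langle\partial_xf-2xf\rangle=\gamma e^{-s^2}f(s),\qquad
\langle f\rangle'=\langle\partial_sf\rangle+\gamma e^{-s^2}f(s)
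=\langle\mathcal Df-2xf\rangle.
\end{equation}
Apply the second identity to $f=p_jp_k$, noting that $\deg\mathcal Dp_j<j$. For
$k=j$ it gives $\nu_j'=-2Q_j\nu_j$. For $k<j$ it gives
$\langle p_k\mathcal Dp_j\rangle=2\langle xp_jp_k\rangle=2\nu_j\delta_{k,j-1}$.
Thus, with $R_0p_{-1}=0$,
\begin{equation}\label{toda}
\nu_j'=-2Q_j\nu_j,\qquad\mathcal Dp_j=2R_jp_{j-1}.
\end{equation}
Write $P_j=p_j(s)$, so that $P_j'=2R_jP_{j-1}$. The first identity in
\eqref{basic}, for $f=p_n^2$ and for $f=p_np_{n-1}$, now reads
\[
-2Q_n=\gamma e^{-s^2}P_n^2/\nu_n,\qquad
2n-4R_n=\gamma e^{-s^2}P_nP_n'/\nu_n.
\]
So $-2Q_n=\gamma\psi^2$ and $\sigma=s-Q_n$. By \eqref{toda}, the factor
$m=e^{-s^2/2}/\sqrt{\nu_n}$ in $\psi=mP_n$ satisfies $m'=-\sigma m$. Hence
$mP_n'=\psi'+\sigma\psi$, and \eqref{QR} follows.

Next, \eqref{toda} and the recurrence relation at $x=s$ give
\[
R_n'=2(Q_{n-1}-Q_n)R_n,\qquad P_{n-1}'=2(s-Q_{n-1})P_{n-1}-2P_n.
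\]
Differentiating $P_n'=2R_nP_{n-1}$, we find $P_n''=2\sigma P_n'-4R_nP_n$, or
equivalently
\[
\psi''=(\sigma^2-\sigma'-4R_n)\psi.
\]
When we insert $\sigma'=1+\gamma\psi\psi'$ and \eqref{QR}, the terms with $\psi'$
cancel, and \eqref{P4} remains.

Finally, let $c_n=-\sum_{j<n}Q_j$ be the coefficient of $x^{n-1}$ in $p_n$. The
first formula in \eqref{toda} gives $(\log D_n)'=2c_n$. Comparing leading
coefficients in the second gives $n+c_n'=2R_n$. Therefore
\[
(\log D_n)''=4R_n-2n=-\gamma\psi(\psi'+\sigma\psi).
\]
As $s\to+\infty$ with $n$ fixed, the moments tend to the Gaussian ones. So
$D_n\to1$, $c_n\to0$, and $\psi,\psi'=\bigO(s^{n+1}e^{-s^2/2})$. Integrating twice
from $+\infty$, and then integrating the term $(x-s)\psi\psi'$ by parts, we
obtain \eqref{logD}.
\end{proof}

\section{Proof of Theorems \ref{thm poles} and \ref{thm hankel}}\label{sec main}

From now on, $C$ and the constants in $\bigO$-terms depend only on a number $M>0$
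and a compact set $\mathcal K\subset\Omega$, both arbitrary. Estimates are meant
for $\tau\geq-M$, $\gamma\in\mathcal K$, and $n\geq n_0(M,\mathcal K)$.

\subsection{Rescaling}

Let $N=n+\frac12$ and $\eps=N^{-2/3}$, and define $\tau$, $q_n$ and $a_n$ by
\begin{equation}\label{rescale}
s=\sqrt{2N}\left(1+\frac{\eps\tau}2\right),\qquad
\psi(s)=2^{1/4}N^{-1/12}q_n(\tau),\qquad
\phi_n(s)=2^{1/4}N^{-1/12}a_n(\tau).
\end{equation}
Then $\psi^2\dd s=N^{-1/3}q_n^2\dd\tau$ and
$\sigma=\sqrt{2N}\,(1+\frac\eps2(\tau+\gamma q_n^2))$. Equations \eqref{P4} and
\eqref{logD} become
\begin{gather}
q_n''=\tau q_n+2\gamma q_n^3
+\frac\eps4(\tau+\gamma q_n^2)(\tau+3\gamma q_n^2)q_n,\label{ode q}\\
\log D_n=-\gamma\int_\tau^\infty
\left[(\xi-\tau)\left(1+\frac\eps2\left(\xi+\gamma q_n(\xi)^2\right)\right)
-\frac12N^{-1/3}\right]q_n(\xi)^2\dd\xi.\label{logD q}
\end{gather}
For $\gamma=0$, \eqref{ode q} is the equation $a_n''=(\tau+\eps\tau^2/4)a_n$.

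The Plancherel--Rotach formula \cite[Theorem 8.22.9(c)]{Szego} states that,
uniformly for bounded $\tau$,
\begin{equation}\label{PR}
\phi_n\left(\sqrt{2n+1}+2^{-1/2}n^{-1/6}\tau\right)
=2^{1/4}n^{-1/12}\left(\Ai(\tau)+\bigO(n^{-2/3})\right).
\end{equation}
Since $N/n=1+\bigO(1/n)$, it gives $a_n=\Ai+\bigO(\eps)$ on compact intervals.

To control the tail we use the maximum principle: \emph{if $V\geq0$ and
$y''\leq Vy$ on $[b,+\infty)$, $y(b)\geq0$ and $y(+\infty)=0$, then $y\geq0$.}
Indeed, on a maximal interval of negativity $y$ would be concave with zero
boundary values, which is impossible. Take $b=0$, $V=\tau+\eps\tau^2/4$, and
$y=c\Ai\pm a_n$ with $c=|a_n(0)|/\Ai(0)$. We get $|a_n|\leq c\Ai$ on
$[0,+\infty)$, and hence
\begin{equation}\label{bound a}
|a_n(\tau)|\leq CE(\tau),\qquad\text{where }
E(\tau)=\exp\left(-\tfrac23\max(\tau,0)^{3/2}\right).
\end{equation}

\subsection{The a priori estimate}

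\begin{prop}\label{prop bound}
We have $|q_n(\tau)-a_n(\tau)|\leq CE(\tau)^{3/2}$. In particular,
$|q_n|\leq CE$.
\end{prop}

\begin{proof}
Fix $s$ and write
\[
\frac{p_n(x)e^{-x^2/2}}{\sqrt{\nu_n^0}}=\phi_n(x)+g(x),\qquad
g\in\operatorname{span}(\phi_0,\dots,\phi_{n-1}).
\]
Put $\eta^2=\int_s^\infty\phi_n^2\dd x$ and $K_n(s)=\sum_{k<n}\phi_k(s)^2$. By
orthogonality, $\int(\phi_n+g)\bar g\,(1-\gamma\chi)\dd x=0$ and
$\int\phi_n\bar g\dd x=0$, so
\[
\int_{\mathbb R}|g|^2(1-\gamma\chi)\dd x=\gamma\int_s^\infty\phi_n\bar g\dd x.
\]
By \eqref{sector}, the left side has modulus at least $\delta\|g\|^2$, where
$\delta>0$ is the minimum of $|1-\gamma\mu|$ over $\gamma\in\mathcal K$ and
$\mu\in[0,1]$. The right side has modulus at most $|\gamma|\eta\|g\|$. Hence
$\|g\|\leq C\eta$. Two more uses of the Cauchy--Schwarz inequality give
\begin{equation}\label{CS}
|g(s)|\leq C\eta K_n(s)^{1/2},\qquad
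\frac{\nu_n}{\nu_n^0}=\int_{\mathbb R}(\phi_n+g)\phi_n(1-\gamma\chi)\dd x
=1+\bigO(\eta^2).
\end{equation}

It remains to estimate $\eta$ and $K_n$. Summing the relation
$\phi_k'=\sqrt{k/2}\,\phi_{k-1}-\sqrt{(k+1)/2}\,\phi_{k+1}$ against $2\phi_k$
gives $K_n'=-\sqrt{2n}\,\phi_n\phi_{n-1}=-\phi_n(\phi_n'+x\phi_n)$. Thus
\[
K_n(s)=\int_s^\infty x\phi_n^2\dd x-\tfrac12\phi_n(s)^2
\leq\int_s^\infty x\phi_n^2\dd x.
\]
Since $E$ is nonincreasing,
$\int_\tau^\infty(1+|\xi|)E(\xi)^2\dd\xi\leq CE(\tau)^{3/2}$. So \eqref{rescale}
and \eqref{bound a} imply
\[
\eta^2\leq CN^{-1/3}E(\tau)^{3/2},\qquad K_n(s)\leq CN^{1/6}E(\tau)^{3/2}.
\]
In particular $\eta$ is small. From
$\psi(s)=(\phi_n(s)+g(s))(\nu_n/\nu_n^0)^{-1/2}$ and \eqref{CS} we conclude that
\[
|\psi(s)-\phi_n(s)|\leq C\eta K_n(s)^{1/2}+C\eta^2|\phi_n(s)|
\leq CN^{-1/12}E(\tau)^{3/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm poles}}

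Fix $\gamma=\kappa^2\in\Omega$. On each compact interval, $q_n$ is bounded by
Proposition \ref{prop bound}. Then $q_n''$ is bounded by \eqref{ode q}, and hence
so is $q_n'$. By the Arzel\`a--Ascoli theorem, every subsequence of $(q_n)$ has a
further subsequence which converges locally uniformly on $\mathbb R$, to a
function $U$ say. By \eqref{ode q} the second derivatives converge locally
uniformly as well. Passing to the limit in \eqref{ode q} and in Proposition
\ref{prop bound}, we get
\begin{equation}\label{limit}
U''=\tau U+2\gamma U^3\quad\text{on }\mathbb R,\qquad |U-\Ai|\leq CE^{3/2}.
\end{equation}
As $E^{3/2}=o(\Ai)$ at $+\infty$, the function $\kappa U$ satisfies \eqref{P2}.
It is therefore equal to $u(\cdot\,;\kappa)$. Since it solves the equation on the
whole real line, Theorem \ref{thm poles} is proved. \qed

\subsection{Proof of Theorem \ref{thm hankel}}

We have just seen that the only limit point of $(q_n)$ is $U=u/\kappa$ (or
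$U=\Ai$ if $\kappa=0$). So the full sequence converges to $U$. For fixed $\xi$,
the functions $q_n(\xi)$ are analytic in $\gamma\in\Omega$ and locally uniformly
bounded. By Vitali's theorem, $q_n(\xi)\to U(\xi)$ uniformly for
$\gamma\in\mathcal K$. Since $|q_n|,|U|\leq CE$, dominated convergence gives
\[
\int_{-M}^\infty(\xi+M)\sup_{\gamma\in\mathcal K}
\left|q_n(\xi)^2-U(\xi)^2\right|\dd\xi\to0.
\]
The terms of \eqref{logD q} which carry a factor $\eps$ or $N^{-1/3}$ contribute
$\bigO(N^{-1/3})$. Hence, uniformly for $\tau\geq-M$ and $\gamma\in\mathcal K$,
\begin{equation}\label{F}
\log D_n=-F(\tau)+o(1),\qquad
F(\tau)=\int_\tau^\infty(\xi-\tau)u(\xi;\kappa)^2\dd\xi.
\end{equation}
Comparing \eqref{scaling} with \eqref{rescale}, we find
\begin{equation}\label{tau t}
\tau=\left(\frac Nn\right)^{1/6}t-\frac{N^{1/6}}{\sqrt N+\sqrt n}
=t-\frac12n^{-1/3}+\bigO\left(\frac{1+|t|}n\right).
\end{equation}
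For $t\geq-M$ and large $n$ we have $\tau\geq t-1$, so \eqref{F} applies with
$M+1$ in place of $M$. Moreover $F'(\xi)=-v(\xi)=\bigO(e^{-\xi})$, so
$F(\tau)-F(t)=\bigO(n^{-1/3})$ uniformly. Compact subsets of the strip
$|\Re\beta|<1/2$ are mapped by \eqref{kappa} to compact subsets of $\Omega$, and
\eqref{hankelas} follows. \qed

\section{Asymptotics of the recurrence coefficients and the polynomials}
\label{sec rec}

\subsection{Rate of convergence}

The error terms in Theorems \ref{thm rec} and \ref{thm pn} require a rate in
$q_n\to U$. We obtain it from the Volterra equation at $+\infty$ which is
customary for this boundary value problem \cite{HM}.

\begin{lem}\label{lem volterra}
Let $d\in C^2[b,+\infty)$ satisfy $d=o(\Ai)$ at $+\infty$, and suppose that
\[
|d''-\tau d|\leq LE^{1/4}(|d|+\rho E)
\]
for some $L,\rho\geq0$. Then $|d|\leq B\rho E$, with $B$ depending only on $b$
and $L$.
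\end{lem}

\begin{proof}
Let $G(\tau,\xi)=\pi(\Ai(\tau)\Bi(\xi)-\Bi(\tau)\Ai(\xi))$. The functions $\Ai/E$
and $E\Bi$ are bounded on $\mathbb R$, so $|G(\tau,\xi)|\leq cE(\tau)/E(\xi)$ for
$\xi\geq\tau$, with an absolute constant $c$. The function $f=d''-\tau d$ is
$\bigO(E^{5/4})$. Hence $\int_\tau^\infty G(\tau,\xi)f(\xi)\dd\xi$ is a solution
of $y''-\tau y=f$ which is $o(\Ai)$. It equals $d$, since no nonzero solution of
the Airy equation is $o(\Ai)$. The bounded function $Y=\rho+|d|/E$ thus satisfies
\[
Y(\tau)\leq\rho+cL\int_\tau^\infty E^{1/4}Y\dd\xi,
\]
and Gronwall's inequality gives $Y\leq\rho\exp(cL\int_b^\infty E^{1/4}\dd\xi)$.
\end{proof}

Applied with $\rho=0$ to the difference of two solutions, the lemma also
reproves the classical uniqueness of the solution of \eqref{P2}.

\begin{prop}\label{prop rate}
We have $|q_n(\tau)-U(\tau)|\leq C\eps e^{-\tau}$.
\end{prop}

\begin{proof}
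We first show that $z=a_n-\Ai$ is $\bigO(\eps e^{-\tau})$. On $[-M,2]$ this
follows from \eqref{PR}. By \eqref{bound a},
$z''-\tau z=\eps\tau^2a_n/4=\bigO(\eps e^{-\tau})$. For a large constant $c$, the
functions $y=c\eps e^{-\tau}\pm z$ therefore satisfy $y(2)\geq0$ and
$y''\leq\tau y$ on $[2,+\infty)$. The maximum principle gives $y\geq0$ there, as
required.

Now let $d=(q_n-a_n)-(U-\Ai)$, so that $q_n-U=d+z$. By Proposition
\ref{prop bound} and \eqref{limit}, $d=\bigO(E^{3/2})$. Subtracting the
differential equations gives
\[
d''-\tau d=2\gamma(q_n^2+q_nU+U^2)(d+z)
+\frac\eps4\left(\tau^2(q_n-a_n)+4\gamma\tau q_n^3+3\gamma^2q_n^5\right).
\]
The right side is at most $CE^2(|d|+\eps)+C\eps(1+\tau^2)E^{3/2}
\leq CE^{1/4}(|d|+\eps E)$ in modulus. By Lemma \ref{lem volterra},
$|d|\leq C\eps E$.
\end{proof}

\subsection{Proof of Theorem \ref{thm rec}}

In the variables \eqref{rescale}, the identities \eqref{QR} read
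\begin{gather*}
Q_n=-\frac\gamma{\sqrt2}N^{-1/6}q_n^2,\qquad
R_n=\frac n2-\frac\gamma2\left[N^{1/3}q_n^2+q_nq_n'
+\frac12N^{-1/3}(\tau+\gamma q_n^2)q_n^2\right],\\
\log\frac{\nu_n}{\nu_n^0}=-\gamma N^{-1/3}\int_\tau^\infty q_n^2\dd\xi.
\end{gather*}
The functions $q_n$, $U$ and, by their equations, $q_n''$, $U''$ are
$\bigO(e^{-\tau})$. Hence so are $q_n'$ and $U'$. Proposition \ref{prop rate},
\eqref{tau t} and Taylor's formula then give, uniformly for $t\geq-M$,
\begin{equation}\label{q at t}
q_n(\tau)=U(t)+\bigO(n^{-1/3}),\qquad
\gamma\int_\tau^\infty q_n^2\dd\xi=v(t)+\frac12n^{-1/3}u(t;\kappa)^2+\bigO(n^{-2/3}).
\end{equation}
The first estimate proves \eqref{RQas}. The second gives
\[
\nu_n=\nu_n^0\exp\left(-vn^{-1/3}-\tfrac12u^2n^{-2/3}+\bigO(n^{-1})\right).
\]
By Stirling's formula, $\nu_n^0=\pi\sqrt{2n}\,(n/(2e))^n(1+\bigO(n^{-1}))$, and
\eqref{has} follows. \qed

\subsection{Proof of Theorem \ref{thm pn}}

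By \eqref{def psi} and \eqref{rescale},
\[
p_n(\lambda_0)=\sqrt{\nu_n}\,e^{\lambda_0^2/2}\,2^{1/4}N^{-1/12}q_n(\tau).
\]
Here $\sqrt{\nu_n}=\sqrt\pi\,(2n)^{1/4}(n/(2e))^{n/2}(1+\bigO(n^{-1/3}))$ and
$\lambda_0^2/2=n+tn^{1/3}+t^2n^{-1/3}/4$. Inserting the first estimate in
\eqref{q at t} yields \eqref{pas}. \qed

\begin{rem}
Proposition \ref{prop rate} also improves the error in \eqref{hankelas} to
$\bigO(n^{-2/3})$. Indeed, \eqref{logD q} now gives
$\log D_n=-F(\tau)+\frac12N^{-1/3}v(\tau)+\bigO(\eps)$. By \eqref{tau t} and
$F'=-v$, this equals $-F(t)+\bigO(n^{-2/3})$. The same rate was obtained for
$\kappa=1$ by Johnstone and Ma \cite{JM} with operator methods, and further terms
of the expansion are studied by Bornemann \cite{Bornemann}.
\end{rem}

\end{document}
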